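\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{Local block-diagonalization and gapped quantum chains\\ with unbounded interactions of infinite range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study quantum chains and lattice systems with gapped on-site Hamiltonians, coupled by form-bounded potentials of unrestricted range. For chains we prove that the ground state is unique and gapped, uniformly in the length, as soon as the norms of the potentials on the intervals containing any given site have a small sum. Neither a rate of decay nor translation invariance is required. In dimension $d$ we consider the class of potentials on cubes $Q$ of side $r$ bounded by $a(r)+b(r)H_Q$, where $H_Q$ is the sum of the on-site terms in $Q$ and $a(1)>0$. The gap is stable at weak coupling throughout this class if and only if $\sum_r r^d\big(a(r)+r^db(r)\big)<\infty$. The proofs use local unitary conjugations and a norm that remains under control after arbitrarily many of them.
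\end{abstract}

\section{Introduction: Models and Results}

A system of uncoupled quantum degrees of freedom, each with an energy gap, should remain gapped when a weak interaction is switched on, however large the system is. In this paper we determine how slowly the interaction may decay with the size of its support. The potentials may be unbounded, so that lattices of anharmonic oscillators are covered.

For form-bounded potentials of \emph{finite} range, stability of the gap was proved by Yarotsky \cite{Y}, using a cluster expansion. Del Vecchio, Fr\"ohlich, Pizzo and Rossi \cite{DFPR} proved it for chains by the local Lie-Schwinger method of Fr\"ohlich and Pizzo \cite{FP}, and \cite{DFP} extends their result to all dimensions. Potentials on balls of arbitrary radius $r$ have been studied for \emph{bounded} perturbations, and for more general unperturbed Hamiltonians than ours. Exponential decay in $r$ is assumed in \cite{BHM}, and stretched exponential decay in \cite{NSY}. Michalakis and Zwolak \cite{MZ} state that decay faster than $r^{-d-2}$ suffices.

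We remove the finite-range hypothesis from the theorem of \cite{DFPR} and replace it by a summability condition that cannot be weakened. For bounded potentials the borderline decay is $r^{-d-1}$. For chains our condition says that the total interaction across any site is small. It is a ground-state counterpart of Ruelle's condition for the absence of phase transitions in one dimension \cite{R}.

For chains we use the algorithm of \cite{FP,DFPR}: intervals are block-diagonalized in order of length, and new terms are assigned to unions of intervals. In \cite{DFPR}, the conjugations inside an interval cost a factor exponential in its length, which is offset by exponential decay of the effective potentials. We introduce a norm in which they cost at most a factor $2$ altogether. An exact formula for the block-diagonalized potential then lets us close the induction with one quadratic inequality. In higher dimensions we perform one round of conjugations at each of a geometric sequence of scales, in the spirit of the iterations in \cite{BHM,I}.

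\subsection{A family of quantum chains and lattice systems}

Let $\Lambda\subset\mathbb Z^d$ be finite. Each site $x$ carries a separable Hilbert space $\cH_x$, a self-adjoint operator $H_x\ge0$ and a unit vector $\Omega_x$, with
\begin{equation}\label{gap}
H_x\Omega_x=0,\qquad H_x\ge1\ \text{ on }\ \Omega_x^\perp .
\end{equation}
For $X\subseteq\Lambda$ put $\cH_X=\bigotimes_{x\in X}\cH_x$, $\Omega_X=\bigotimes_{x\in X}\Omega_x$ and $H_X=\sum_{x\in X}H_x$. Let $P_X$ be the projection onto $\Omega_X$, and $P_X^\perp=1-P_X\le H_X$.

A \emph{potential supported in $X$} is a symmetric form $A$ on $D(H_X^{1/2})\subseteq\cH_X$ such that $\pm A\le w(1+H_X)$ for some finite $w$. The least such $w$ is the norm $\|A\|_{H^0}$ of \cite{DFPR}. Tensoring with the identity, we regard $A$ as a form on $\cQ:=D(H_\Lambda^{1/2})$. We measure potentials by
\begin{equation}\label{norm}
\tn A:=\min\Big\{a+\sum_x b_x\ :\ a,b_x\ge0,\quad \pm A\le a+\sum_x b_xH_x\Big\}.
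\end{equation}
Testing on vectors of the form $\phi\otimes\Omega_{\Lambda\setminus X}$ shows that one may take $b_x=0$ for $x\notin X$. This is a norm, and
\[
\|A\|_{H^0}\le\tn A\le(|X|+1)\|A\|_{H^0},\qquad \tn A\le\|A\|\ \text{ if $A$ is bounded}.
\]
The Hamiltonian is
\begin{equation}\label{K}
K_\Lambda=H_\Lambda+\sum_{\emptyset\ne X\subseteq\Lambda}V_X ,
\end{equation}
with $V_X$ supported in $X$. In our stability theorems $\max_x\sum_{X\ni x}\tn{V_X}<1$. The form (\ref{K}) is then closed on $\cQ$ and defines a self-adjoint operator, by the KLMN theorem.

For example, let the $H_x$ be identical anharmonic oscillators with positions $u_x$, normalized as in (\ref{gap}) and with $u_x^2\le C(1+H_x)$. If $|W(u)|\le1+u^2$, then $W\big(|X|^{-1}\sum_{x\in X}u_x\big)$ has norm (\ref{norm}) at most $1+2C$, for every $X$.

\subsection{Main results}

We shall construct a unitary $\cU$ with $\cU\cQ=\cQ$ and a real number $E$ such that
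\begin{equation}\label{goal}
(1-\delta)H_\Lambda\ \le\ \cU^*K_\Lambda\,\cU-E\ \le\ (1+\delta)H_\Lambda
\end{equation}
with $\delta<1$. Then $\cU\Omega_\Lambda$ is the unique ground state of $K_\Lambda$, and the gap above it is at least $1-\delta$. By the min-max principle, every excitation energy changes by a factor between $1-\delta$ and $1+\delta$.

\begin{thm}[Chains]\label{chain}
Let $\Lambda=\{1,\dots,N\}$ and $K_N=H_\Lambda+\sum_IV_I$, where $I$ runs over all intervals in $\Lambda$. Assume that
\[
\eps:=\max_{x\in\Lambda}\ \sum_{I\ni x}\tn{V_I}\ \le\ 10^{-4}.
\]
Then (\ref{goal}) holds with $\delta=12\eps$. In particular, for every $N$,
\begin{enumerate}
\item[(i)] $K_N$ has a unique ground state; and
\item[(ii)] the gap above the ground-state energy is at least $1-12\eps$.
\end{enumerate}
\end{thm}

Suppose that $\|V_I\|_{H^0}\le a_k$ when $|I|=k+1$. Then the theorem applies to $H_\Lambda+t\sum_IV_I$ as soon as $|t|\sum_k(k+1)(k+2)a_k\le10^{-4}$. The theorem of \cite{DFPR} is the case in which only finitely many $a_k$ are nonzero. The linear dependence on $\eps$ in (ii) is attained, up to the constant, by $V_{\{x\}}=-\eps H_x$.

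In arbitrary dimension, put $r(X)=1+\diam X$.

\begin{thm}[Lattices]\label{lattice}
For every $d\ge1$ and $p>0$ there are constants $\eps_0>0$ and $C\le1/(2\eps_0)$, depending only on $d$ and $p$, with the following property. If
\[
\eps_p:=\max_{x\in\Lambda}\ \sum_{X}\tn{V_X}\Big(1+\frac{\dist(x,X)}{r(X)}\Big)^{-p}\ \le\ \eps_0 ,
\]
then (\ref{goal}) holds with $\delta=C\eps_p$.
\end{thm}

This yields a necessary and sufficient condition on the decay.

\begin{thm}[Optimal decay]\label{iff}
Let $a,b:\{1,2,\dots\}\to[0,\infty)$ with $a(1)>0$. Consider the Hamiltonians $K_\Lambda(t)=H_\Lambda+t\sum_{Q\subseteq\Lambda}V_Q$, where $Q$ runs over cubes and
\begin{equation}\label{env}
\pm V_Q\le a(r)+b(r)H_Q\qquad\text{when $Q$ has $r^d$ sites}.
\end{equation}
Put $\Sigma=\sum_{r\ge1}r^d\big(a(r)+r^db(r)\big)$.
\begin{enumerate}
\item[(a)] If $\Sigma<\infty$, then for $|t|\le c_d/\Sigma$ and every $\Lambda$, (\ref{goal}) holds with $\delta=C_d|t|\Sigma\le\frac12$. The constants $c_d,C_d>0$ depend only on $d$.
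\item[(b)] If $\Sigma=\infty$, there is a translation-invariant system with $\dim\cH_x\le6$ that satisfies (\ref{env}) and for which, for every $t>0$, the ground state is degenerate on all sufficiently large boxes.
\end{enumerate}
\end{thm}

Thus the borderline decay is $r^{-d-1}$ in the operator norm and $r^{-2d-1}$ in the norm $\|\cdot\|_{H^0}$. The linear growth in $H_Q$ cannot be relaxed either, even for nonnegative nearest-neighbor potentials.

\begin{prop}\label{growth}
Let $f:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a translation-invariant chain satisfying (\ref{gap}), with nearest-neighbor forms $0\le V_I\le(1+H_I)f(H_I)$, such that for every $t>0$ the form sum $H_\Lambda+t\sum_IV_I$ has a degenerate ground state for all large $N$.
\end{prop}

\begin{rem}[Limits of the results]
Our theorems charge a potential to the whole interval or cube that it spans, so they are not optimal for sparse supports. Pair potentials $|x-y|^{-\gamma}$, for instance, are covered only for $\gamma>2d$; see \cite{LL} for a different approach to long-range few-body terms. We do not know whether smallness of $\max_x\sum_{X\ni x}\tn{V_X}$ alone suffices for arbitrary supports. Theorem \ref{chain} proves this for intervals. For cubes in $d\ge2$ we prove it only with the weight in Theorem \ref{lattice}, or under the uniform bounds (\ref{env}). Numerical constants are not optimized.
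\end{rem}

Section \ref{local} studies a single conjugation. Section \ref{algo} defines the algorithm for chains, and Section \ref{control} proves Theorem \ref{chain}. Theorems \ref{lattice} and \ref{iff}(a) are proved in Section \ref{higher}. The counterexamples are in Appendix \ref{app}.

\medskip
\noindent\textbf{Notation}

\smallskip
\noindent 1) Distances and diameters are taken in the $\ell^\infty$ metric.

\noindent 2) We use the same letter for an operator and its form, and write $A(\phi)=A(\phi,\phi)$. The form $U^*AU$ is $\phi\mapsto A(U\phi)$.

\noindent 3) We use repeatedly that $\pm A\le M$ implies $|A(\phi,\phi')|\le M(\phi)^{1/2}M(\phi')^{1/2}$.

\section{Local conjugations}\label{local}

\begin{defn}
A \emph{rotation on $X$ of strength $\sigma$}, where $0\le\sigma\le1$, is a unitary $U$ on $\cH_X$ such that
\[
\|(1+H_X)^{1/2}(U-1)\|\le\sigma .
\]
\end{defn}

Since $U^*-1=-(U-1)U^*$, the inverse is a rotation of the same strength. Hence $U\cQ=\cQ$. If $A$ is supported in $Y$, then $U^*AU$ is supported in $X\cup Y$, and it equals $A$ when $X\cap Y=\emptyset$.

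\subsection{Block-diagonalization on one set}

In place of the Lie-Schwinger series we use the direct rotation between the old and the new ground state \cite{DK,BDL}. The point of the next lemma is that the new potential $D$ obeys essentially the same bound as $A$, with the same coefficients $b_x$.

\begin{lem}\label{one}
Let $G$ and $A$ be potentials supported in $X$ with
\[
\pm(G-H_X)\le\tfrac14H_X,\qquad \pm A\le a+\sum_{x\in X}b_xH_x,\qquad 0\le a,b_x\le w\le\tfrac1{12}.
\]
There are a rotation $U$ on $X$ of strength $6w$, a real number $E$ and a potential $D$ supported in $X$ such that
\begin{equation}\label{onestep}
U^*(G+A)U=G+D+E,\qquad \pm D\le 3aP_X^\perp+\sum_{x\in X}b_xH_x .
\end{equation}
In particular $\pm D\le4wH_X$.
\end{lem}

\begin{proof}
We work in $\cH_X$, drop the index $X$, and put $B=\sum b_xH_x$. The hypothesis on $G$ implies $G(\Omega,\cdot)=0$. The form $G+A$ is closed on $D(H^{1/2})$. Let $E$ be the bottom of its spectrum. Since $G\ge B$ and $A(\Omega)\le a$, we have $|E|\le a$. On $\Omega^\perp$, where $H\ge1$,
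\begin{equation}\label{coercive}
G+A-E\ge(\tfrac34-3w)H\ge\tfrac12H .
\end{equation}
By the min-max principle, $E$ is a simple eigenvalue. Its eigenvector can be written as
\[
\psi=\cos\alpha\,\Omega+\sin\alpha\,\chi,\qquad \chi\perp\Omega,\quad\|\chi\|=1,\quad 0\le\alpha<\pi/2 .
\]
If $\alpha=0$, take $U=1$ and $T=P^\perp$ below. Otherwise put $\xi=\sin\alpha\,\chi$. The equation $(G+A-E)(\xi,\psi)=0$ and (\ref{coercive}) give
\[
\tfrac12H(\xi)\le|A(\xi,\Omega)|\le\sqrt2\,w\,H(\xi)^{1/2},\qquad\text{so}\qquad \sin\alpha\le H(\xi)^{1/2}\le2\sqrt2\,w .
\]
Define $U\Omega=\psi$, $U\chi=\cos\alpha\,\chi-\sin\alpha\,\Omega$, and $U=1$ on $\{\Omega,\chi\}^\perp$. Then $\|U-1\|\le\sqrt2\sin\alpha$, and the range of $U-1$ is spanned by $\Omega$ and $\chi$. Therefore
\[
\|(1+H)^{1/2}(U-1)\|\le\sqrt2\sin\alpha\,\big(1+H(\chi)\big)^{1/2}\le2H(\xi)^{1/2}\le6w .
\]

Now define
\[
T\phi=P^\perp\phi-\tan(\alpha/2)\,\langle\chi,\phi\rangle\,\Omega .
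\]
One checks that $(U-T)\Omega=\psi$, that $(U-T)\chi=-\tan(\alpha/2)\psi$, and that $U=T$ on $\{\Omega,\chi\}^\perp$. So $U\phi-T\phi$ is always a multiple of $\psi$, which is a null vector of $G+A-E$. Moreover $T\phi-\phi$ is a multiple of $\Omega$, so that $G(T\phi)=G(\phi)$ and $B(T\phi)=B(\phi)$. It follows that
\[
U^*(G+A-E)U=G+D,\qquad D:=T^*(A-E)T .
\]
Finally, $\pm(A-E)\le2a+B$ and $\|T\phi\|^2\le(1+\sin^2\alpha)\|P^\perp\phi\|^2\le\frac32\|P^\perp\phi\|^2$. This proves the bound on $D$.
\end{proof}

Choosing $a$ and $b_x$ optimally, we obtain the following when $\tn A\le\frac1{12}$:
\begin{equation}\label{onenorm}
U\text{ has strength }6\tn A,\qquad \tn D\le3\tn A,\qquad \pm D\le3\tn A\,H_X .
\end{equation}

\subsection{Effect on the other potentials}

\begin{lem}\label{other}
Let $U$ be a rotation on $X$ of strength $\sigma$. Let $M=a+\sum_{x\in\Lambda}b_xH_x$ with $a,b_x\ge0$, and put $b_*=\max_{x\in X}b_x$. Then
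\begin{equation}\label{move}
U^*MU\le M+\sigma\sum_{x\in X}b_xH_x+2\sigma b_* .
\end{equation}
If $\pm A\le M$, then
\begin{equation}\label{diff}
\pm(U^*AU-A)\le3\sigma(M+b_*).
\end{equation}
In particular $\tn{U^*AU-A}\le6\sigma\tn A$.
\end{lem}

\begin{proof}
We may assume $\sigma>0$. Put $F=U-1$, $B=\sum_{x\in X}b_xH_x$ and $M'=M-B$. Then $M'$ commutes with $U$, and
\[
B(F\phi)\le\sigma^2b_*\|\phi\|^2,\qquad M'(F\phi)\le\sigma^2M'(\phi).
\]
The inequality $B(U\phi)\le(1+\sigma)B(\phi)+(1+\sigma^{-1})B(F\phi)$ gives (\ref{move}). We also have $M(F\phi)\le\sigma^2(M+b_*)(\phi)$. Inserting this into
\[
|A(U\phi)-A(\phi)|\le2M(\phi)^{1/2}M(F\phi)^{1/2}+M(F\phi)
\]
gives (\ref{diff}).
\end{proof}

The next estimate is the reason for choosing the norm (\ref{norm}). It depends neither on the number of rotations nor on the support of $A$.

\begin{lem}\label{many}
Let $U_i$ be a rotation on $X_i$ of strength $\sigma_i$, for $i=1,\dots,n$. Assume that $\sum_{i:\,x\in X_i}\sigma_i\le\frac14$ for every site $x$. Then $\cU=U_1\cdots U_n$ satisfies
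\[
\tn{\cU^*A\,\cU}\le2\tn A
\]
for every potential $A$.
\end{lem}

\begin{proof}
Start from an optimal bound $\pm A\le a+\sum b_xH_x$ and apply (\ref{move}) $n$ times. The coefficient of $H_x$ never exceeds $e^{1/4}b_x$. The constant term increases in total by at most
\[
\sum_i2\sigma_i\sum_{x\in X_i}e^{1/4}b_x\le\tfrac12e^{1/4}\sum_xb_x .
\]
Since $\frac32e^{1/4}<2$, the claim follows.
\end{proof}

\section{The algorithm for chains}\label{algo}

Enumerate the intervals of $\{1,\dots,N\}$ as $J_1,J_2,\dots$, in order of nondecreasing length. Write $I\bowtie J$ if $I$ and $J$ intersect and neither contains the other. In that case $I\cup J$ is an interval longer than both, and \emph{$J$ contains an endpoint of $I$}.

We construct rotations $U_n$ on $J_n$, potentials $A_I^{(n)}$ supported in $I$, and numbers $E^{(n)}$ such that
\begin{equation}\label{flow}
(U_1\cdots U_n)^*K_N(U_1\cdots U_n)=H_\Lambda+\sum_IA_I^{(n)}+E^{(n)}
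\end{equation}
as forms on $\cQ$. We start from $A_I^{(0)}=V_I$ and $E^{(0)}=0$.

\begin{defn}[Step $n$]\label{step}
Put $J=J_n$ and apply Lemma \ref{one}, in the form (\ref{onenorm}), with
\[
X=J,\qquad G=H_J+\sum_{I\subsetneq J}A_I^{(n-1)},\qquad A=A_J^{(n-1)}.
\]
It yields $U_n$, $D$ and $E$. Set $E^{(n)}=E^{(n-1)}+E$. For $I\bowtie J$ define the remainder
\[
R_{I,J}=U_n^*A_I^{(n-1)}U_n-A_I^{(n-1)},
\]
which is supported in $I\cup J$. The new potentials are as follows.
\begin{enumerate}
\item[a)] $A_J^{(n)}=D$.
\item[b)] If $I\supsetneq J$, then $\displaystyle A_I^{(n)}=U_n^*A_I^{(n-1)}U_n+\sum_{I'\bowtie J,\ I'\cup J=I}R_{I',J}$.
\item[c)] In all other cases, $A_I^{(n)}=A_I^{(n-1)}$.
\end{enumerate}
\end{defn}

Whenever Lemma \ref{one} applies, this step preserves (\ref{flow}). Indeed, $H_J$ and the potentials inside $J$ are accounted for by (\ref{onestep}). The terms disjoint from $J$ commute with $U_n$. The remaining terms are accounted for by b) and c).

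We call $J_1,\dots,J_n$ \emph{finished} after step $n$. The potential of a finished interval never changes again, because b) concerns only longer intervals. All proper subintervals of $J_n$ are finished before step $n$.

\section{Block-diagonalization of $K_N$: inductive control of the potentials}\label{control}

We record the total size of the terms that an interval has received up to step $n$:
\[
m_I^{(n)}:=\tn{V_I}+\sum_{k\le n}\ \sum_{I'\bowtie J_k,\ I'\cup J_k=I}\tn{R_{I',J_k}} .
\]
These numbers are nondecreasing in $n$.

\begin{thm}\label{induction}
Let $\eps\le10^{-4}$. Then all steps are well defined, and the following hold after step $n$.
\begin{enumerate}
\item[S1)] For $k\le n$, the rotation $U_k$ has strength $12m_{J_k}^{(k-1)}$.
\item[S2)] If $I$ is finished, then $\tn{A_I^{(n)}}\le6m_I^{(n)}$ and $\pm A_I^{(n)}\le6m_I^{(n)}H_I$.
\item[S3)] If $I$ is not finished, then $\tn{A_I^{(n)}}\le2m_I^{(n)}$.
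\item[S4)] $\sum_{I\ni x}m_I^{(n)}\le2\eps$ for every $x$.
\end{enumerate}
\end{thm}

\begin{proof}
The statements are clear for $n=0$. Assume them for all steps before $n$, and write $m_I=m_I^{(n-1)}$ and $J=J_n$.

\emph{S1) and S2).} By S2)--S4), the forms in Definition \ref{step} satisfy
\[
\pm(G-H_J)\le12\eps H_J,\qquad \tn A\le2m_J\le4\eps .
\]
So Lemma \ref{one} applies, and (\ref{onenorm}) gives S1) for $k=n$ and S2) for $I=J$. The potentials finished earlier are unchanged.

\emph{S3).} The strengths of those rotations $U_1,\dots,U_n$ that act on a given site add up to at most $24\eps\le\frac14$. If $I$ is not finished, $A_I^{(n)}$ is the sum of $V_I$ and of the remainders counted in $m_I^{(n)}$, each conjugated by some of these rotations. Apply Lemma \ref{many} to each summand.

\emph{S4).} For $k\le n$ and $I\bowtie J_k$, Lemma \ref{other} gives
\[
\tn{R_{I,J_k}}\le6\cdot12m_{J_k}\cdot6m_I=432\,m_Im_{J_k}.
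\]
Each ordered pair $I\bowtie I'$ produces at most one remainder, namely at the step of $I'$. Hence
\[
\sum_{I\ni x}m_I^{(n)}\le\eps+432\sum_{I\bowtie I',\ x\in I\cup I'}m_Im_{I'}
\le\eps+864\sum_{I\ni x}m_I\sum_{I'\bowtie I}m_{I'} .
\]
Every $I'\bowtie I$ contains one of the two endpoints of $I$. So the innermost sum is at most $4\eps$, whatever the length of $I$. The right side is therefore at most $\eps+6912\,\eps^2\le2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chain}]
After the last step all intervals are finished. By S2) and S4), $\pm\sum_IA_I^{(n)}\le12\eps H_\Lambda$. With (\ref{flow}), this is (\ref{goal}).
\end{proof}

\section{Block-diagonalization in arbitrary dimension}\label{higher}

For $d\ge2$ the boundary of a large cube is crossed by many small ones, and the count in S4) fails. Instead we let the support of a large potential absorb all smaller rotations. Since each scale carries a bounded number of layers of rotations, supports grow only by a bounded factor.

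\subsection{Scales and cells}

Put
\[
L=2\cdot5^{d+1},\qquad \ell_j=L^j,\qquad \kappa=\tfrac12L^{-p}.
\]
Translate $\Lambda$ and choose $j_*$ so that $\Lambda\subseteq[0,\ell_{j_*})^d$. For $0\le j\le j_*$, a \emph{$j$-cell} is a lattice cube $B=\ell_jz+\{0,\dots,\ell_j-1\}^d$, $z\in\mathbb Z^d$, that meets $\Lambda$. Let $\mathcal B_j$ be the set of $j$-cells. The \emph{children} of a cell are the cells of the preceding level that it contains.

For $B\in\mathcal B_j$, let $B[s]$ be the set of sites of $\Lambda$ within distance $s\ell_j$ of $B$, and put $\hat B=B[2]$. The sets $\hat B$ have diameter less than $5\ell_j$, and those with the same $z$ modulo $5$ are disjoint. This divides $\mathcal B_j$ into $5^d$ \emph{layers}. We will use the following consequence.
\begin{equation}\label{cone}
\parbox{0.82\textwidth}{Conjugating by at most one rotation on each $\hat B$, $B\in\mathcal B_j$, layer after layer, enlarges any support by a distance of at most $5^{d+1}\ell_j$.}
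\end{equation}

For each $X$, let $j$ be the least level with $r(X)\le\ell_j$, so that $\ell_j\le Lr(X)$. Assign $X$ to one $j$-cell that meets it. Let $V_B$ be the sum of the potentials $V_X$ assigned to $B$, and $v_B$ the sum of their norms $\tn{V_X}$. Then $V_B$ is supported in $B[1]$. Define recursively
\begin{equation}\label{eta}
\eta_B=2v_B+\kappa\sum_{B'\text{ child of }B}\eta_{B'},\qquad\text{and put}\qquad
\theta=\max_{x\in\Lambda}\sum_{B:\ x\in B[9]}\eta_B .
\end{equation}
The last sum runs over the cells of all levels.

\begin{lem}\label{theta}
$\theta\le4(11L)^p\eps_p$.
\end{lem}

\begin{proof}
Let $X$ be assigned to a cell of level $i$, and let $B$ be the cell of level $i+n$ that contains this cell. Then $X$ contributes $2\kappa^n\tn{V_X}$ to $\eta_B$. If $x\in B[9]$, then $\dist(x,X)\le10\ell_{i+n}\le10L^{n+1}r(X)$. For fixed $x$ and $n$, the norms of all such $V_X$ thus add up to at most $(11L^{n+1})^p\eps_p$. Multiply by $2\kappa^n$ and sum over $n\ge0$.
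\end{proof}

From now on we assume
\[
\eps_p\le\eps_0:=\tfrac1{2880}(11L^2)^{-p}.
\]
Then $360\,\theta\le\kappa$, and in particular $\eta_B\le\theta\le\frac1{720}$ for every cell.

\subsection{The induction on scales}

\begin{thm}\label{scales}
For $0\le j\le j_*$ there are a unitary $\cU_j$ and a real number $E_j$ such that
\begin{equation}\label{stage}
\cU_j^*K_\Lambda\,\cU_j=H_\Lambda+\sum_{i<j}\sum_{B\in\mathcal B_i}D_B+\sum_{B\in\mathcal B_j}A_B+\sum_{i>j}\sum_{B\in\mathcal B_i}\cU_j^*V_B\,\cU_j+E_j .
\end{equation}
Here $D_B$ and $A_B$ are supported in $\hat B$, and
\[
\pm D_B\le4\eta_BH_{\hat B},\qquad \pm A_B\le\eta_B(1+H_{\hat B}).
\]
The unitary $\cU_j$ is a product of rotations on $\hat B$ of strength $6\eta_B$, one for each cell $B$ of level less than $j$, ordered by level and then by layer.
\end{thm}

\begin{proof}
For $j=0$ take $\cU_0=1$ and $A_B=V_B$. Assume the statement for some $j<j_*$.

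\emph{One round of rotations.} Enumerate the $j$-cells as $B_1,\dots,B_k$, layer after layer. Apply Lemma \ref{one} with $X=\hat B_n$, $G=H_{\hat B_n}$ and $A=A_{B_n}$. It yields a rotation $U_n$ of strength $6\eta_{B_n}$, a number $e_n$, and a potential $D_{B_n}$ with the required bound. Put $\cU_{j+1}=\cU_jU_1\cdots U_k$ and
\[
\mathcal K_n=H_\Lambda+\sum_{i<j}\sum_{B\in\mathcal B_i}D_B+\sum_{m\le n}(D_{B_m}+e_m)+\sum_{m>n}A_{B_m}.
\]
Let $Y_n$ be the sum of the terms $D_B$ and $A_B$ of $\mathcal K_{n-1}$ for which $B\ne B_n$ and $\hat B$ meets $\hat B_n$. Then
\[
U_n^*\mathcal K_{n-1}U_n=\mathcal K_n+R_n,\qquad R_n:=U_n^*Y_nU_n-Y_n .
\]
Iterating, we obtain
\begin{equation}\label{tele}
(U_1\cdots U_k)^*\mathcal K_0(U_1\cdots U_k)=\mathcal K_k+\sum_nR_n',
\end{equation}
where $R_n'=(U_{n+1}\cdots U_k)^*R_n(U_{n+1}\cdots U_k)$.

\emph{The remainders.} Fix $n$ and put $Z=B_n[7]$. Both $Y_n$ and $R_n$ are supported in $Z$. Choose $x\in B_n\cap\Lambda$. If $B$ is a $j$-cell and $\hat B$ meets $Z$, then $x\in B[9]$. Hence
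\begin{equation}\label{near}
\sum_{B\in\mathcal B_j:\ \hat B\cap Z\ne\emptyset}\eta_B\le\theta .
\end{equation}
The terms $A_B$ in $Y_n$ are therefore bounded in total by $\theta(1+H_Z)$. By the definition of $\theta$, the terms $D_B$ are bounded in total by $4\theta H_Z$. So $\pm Y_n\le5\theta(1+H_Z)$, and (\ref{diff}) gives
\[
\pm R_n\le180\,\theta\,\eta_{B_n}(1+H_Z).
\]
A rotation on a set disjoint from $Z$ leaves $1+H_Z$ invariant. Any other rotation of strength $\sigma$ satisfies $U^*(1+H_Z)U\le(1+2\sigma)(1+H_Z)$, by (\ref{move}). In view of (\ref{near}), the later rotations cost at most a factor $e^{12\theta}\le2$. Thus
\begin{equation}\label{rem}
\pm R_n'\le360\,\theta\,\eta_{B_n}(1+H_Z)\le\kappa\,\eta_{B_n}(1+H_Z).
\end{equation}
By (\ref{cone}), $R_n'$ is supported within distance $(7+5^{d+1})\ell_j\le\ell_{j+1}$ of $B_n$.

\emph{The next level.} For $B\in\mathcal B_{j+1}$ define
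\[
A_B=\cU_{j+1}^*V_B\,\cU_{j+1}+\sum_{n:\ B_n\subset B}R_n' .
\]
Then (\ref{tele}) gives (\ref{stage}) for $j+1$. By (\ref{cone}), conjugation by $\cU_{j+1}$ enlarges the support of $V_B$ by at most $5^{d+1}(\ell_0+\dots+\ell_j)\le\ell_{j+1}$. So $A_B$ is supported in $\hat B$.

The strengths of the rotations in $\cU_{j+1}$ that act on a given site add up to at most $6\theta\le\frac14$. Lemma \ref{many} therefore gives $\tn{\cU_{j+1}^*V_B\,\cU_{j+1}}\le2v_B$. Together with (\ref{rem}) and (\ref{eta}), this proves $\pm A_B\le\eta_B(1+H_{\hat B})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lattice}]
At level $j_*$ there is a single cell $B$, with $\hat B=\Lambda$, and the last sum in (\ref{stage}) is empty. Let $G$ be the sum of $H_\Lambda$ and all the potentials $D_{B'}$ in (\ref{stage}). Then $\pm(G-H_\Lambda)\le4\theta H_\Lambda$. Apply Lemma \ref{one} to $G$ and $A_B$. The resulting form differs from $H_\Lambda$ by a constant and by a potential bounded by
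\[
\sum_{\text{all cells }B'}4\eta_{B'}H_{\hat B'}\le4\theta H_\Lambda .
\]
By Lemma \ref{theta}, (\ref{goal}) holds with $\delta=16(11L)^p\eps_p$. This is at most $\frac1{180}$ when $\eps_p\le\eps_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}(a)]
By (\ref{env}), $\tn{V_Q}\le a(r)+r^db(r)$. For an integer $s\ge0$, at most $(r+2s)^d$ cubes of side $r$ lie within distance $s$ of a given site $x$. Hence the sum of $(1+\dist(x,Q)/r)^{-d-1}$ over the cubes of side $r$ is at most $C_d'r^d$. It follows that the potentials $tV_Q$ satisfy $\eps_{d+1}\le C_d'|t|\Sigma$. Now apply Theorem \ref{lattice} with $p=d+1$.
\end{proof}

\appendix
\section{Appendix: the counterexamples}\label{app}

In each example $\cH_x$ has a tensor factor $\mathbb C^3$, with an orthogonal projection $q_x$ of rank two. The Hamiltonian acts on this factor only through $q_x$. It therefore splits into sectors labeled by the sets $S=\{x:q_x=1\}$, and in a sector with $S\ne\emptyset$ every eigenvalue is degenerate. Let $\cE(S)$ be the lowest eigenvalue in the sector $S$. It suffices to find $S$ with $\cE(S)<\cE(\emptyset)$.

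\begin{proof}[Proof of Theorem \ref{iff}(b)]
Let $\Lambda=\{-n,\dots,n\}^d$, and let all cubes $Q$ below lie in $\Lambda$. Write $r$ for the side of $Q$. In each of the following three cases we show that $\cE(\{0\})<\cE(\emptyset)$ for large $n$.

\emph{Case 1: $\sum r^da(r)=\infty$.} Take $\cH_x=\mathbb C^3$, $H_x=q_x$ and $V_Q=a(r)P_Q$. Then
\[
\cE(\{0\})-\cE(\emptyset)=1-t\sum_{Q\ni0}a(r)\to-\infty .
\]

\emph{Case 2: $\sum r^db(r)=\infty$.} Take the same $H_x$ and $V_Q=-b(r)H_Q$. Then
\[
\cE(\{0\})-\cE(\emptyset)=1-t\sum_{Q\ni0}b(r)\to-\infty .
\]

\emph{Case 3: $\sum r^db(r)<\infty$ and $\sum r^{2d}b(r)=\infty$.} Take $\cH_x=\mathbb C^3\otimes\mathbb C^2$ and $H_x=q_x+\nu_x$, where $\nu=|1\rangle\langle1|$ on $\mathbb C^2$. Put
\[
V_Q=b(r)\prod_{x\in Q}(1-q_x)\sum_{y\in Q}\nu_y ,
\]
and add $a(1)\big(|0\rangle\langle1|+|1\rangle\langle0|\big)_x$ when $Q=\{x\}$. Then (\ref{env}) holds. In each sector the qubits decouple, so that
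\[
\cE(S)=|S|+\sum_{y\in\Lambda}e\big(\mu_y(S)\big),
\]
where
\[
e(\mu)=\tfrac12\Big(\mu-\sqrt{\mu^2+4t^2a(1)^2}\Big),\qquad
\mu_y(S)=1+t\sum_{Q\ni y,\ Q\cap S=\emptyset}b(r).
\]
All the $\mu_y(S)$ lie in the compact interval $[1,1+t\sum r^db(r)]$. On this interval $e'\ge c>0$, with $c$ independent of $n$. Hence
\[
\cE(\{0\})-\cE(\emptyset)\le1-c\,t\sum_{Q\ni0}r^db(r)\to-\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
Choose numbers $M_j\ge1$ with $f(M_j)\ge16^j$, for $j\ge1$. Let $\cH_x$ be the tensor product of $\mathbb C^3$ with a bosonic Fock space, with annihilation operators $c_{j,x}$, and put
\[
H_x=q_x+\sum_jM_jc_{j,x}^*c_{j,x}.
\]
Define $\lambda_j=\frac13M_jf(M_j)$, and define $s_j>0$ by $\lambda_js_j^2=\frac13\,2^{-j}$. For $I=\{x,x+1\}$ let
\[
V_I(\phi)=\sum_j\lambda_j\big\|(1-q_x)(c_{j,x+1}-c_{j,x}-s_j)\phi\big\|^2 .
\]
If mode $j$ is occupied at $x$ or $x+1$, then $H_I\ge M_j$. Therefore
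\[
0\le V_I\le1+\sum_jM_jf(M_j)\sum_{y\in I}c_{j,y}^*c_{j,y}\le1+H_If(H_I).
\]
For $t>0$ the form $H_\Lambda+t\sum_IV_I$ is densely defined and closed on the vectors where it is finite.

Replacing each $c_{j,x}$ by its expectation value can only lower the energy, and coherent states give equality. So $\cE(S)=|S|+\sum_je_j(S)$, where
\[
e_j(S)=\min_{z\in\mathbb C^N}\Big[M_j\sum_x|z_x|^2+t\lambda_j\sum_{x<N,\ x\notin S}|z_{x+1}-z_x-s_j|^2\Big].
\]
Clearly $e_j(S)\le e_j(\emptyset)\le Nt\lambda_js_j^2$, so the sum over $j$ converges.

Fix $t>0$, and put $\beta_j=t\lambda_js_j^2$ and $k_j=\big\lfloor\frac12(t\lambda_j/M_j)^{1/2}\big\rfloor$. Since $\beta_j$ is of order $2^{-j}$ and $k_j$ grows at least like $4^j$, we can fix $j$ with $k_j\beta_j\ge4$. Expanding the squares, and keeping only the terms $x=1$ and $x=N$ of the first sum, gives for $N\ge2$
\[
e_j(\emptyset)\ge(N-1)\beta_j-2(t\lambda_js_j)^2/M_j .
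\]
Now let $S$ consist of the multiples of $k_j$, and take $z_x=s_j\cdot\big((x-1)\bmod k_j\big)$. The second sum vanishes, so
\[
|S|+e_j(S)\le N/k_j+NM_js_j^2k_j^2\le\tfrac12N\beta_j .
\]
As $e_i(S)\le e_i(\emptyset)$ for all other $i$, we conclude that $\cE(S)<\cE(\emptyset)$ for large $N$.
\end{proof}

\begin{thebibliography}{DFPR}

\bibitem[BDL]{BDL} S. Bravyi, D. P. DiVincenzo, D. Loss, \emph{Schrieffer-Wolff transformation for quantum many-body systems}, Ann. Phys. 326 (2011), 2793--2826.

\bibitem[BHM]{BHM} S. Bravyi, M. B. Hastings, S. Michalakis, \emph{Topological quantum order: stability under local perturbations}, J. Math. Phys. 51 (2010), 093512.

\bibitem[DK]{DK} C. Davis, W. M. Kahan, \emph{The rotation of eigenvectors by a perturbation. III}, SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem[DFP]{DFP} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, \emph{Block-diagonalization of infinite-volume lattice Hamiltonians with unbounded interactions}, arXiv:2108.13907.

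\bibitem[DFPR]{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, S. Rossi, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains with unbounded interactions}, arXiv:1908.07450.

\bibitem[FP]{FP} J. Fr\"ohlich, A. Pizzo, \emph{Lie-Schwinger block-diagonalization and gapped quantum chains}, Commun. Math. Phys. 375 (2020); arXiv:1812.02457.

\bibitem[I]{I} J. Z. Imbrie, \emph{On many-body localization for quantum spin chains}, J. Stat. Phys. 163 (2016), 998--1048.

\bibitem[LL]{LL} M. F. Lapa, M. Levin, \emph{Stability of ground state degeneracy to long-range interactions}, arXiv:2107.11396.

\bibitem[MZ]{MZ} S. Michalakis, J. P. Zwolak, \emph{Stability of frustration-free Hamiltonians}, Commun. Math. Phys. 322 (2013), 277--302; arXiv:1109.1588.

\bibitem[NSY]{NSY} B. Nachtergaele, R. Sims, A. Young, \emph{Quasi-locality bounds for quantum lattice systems. Part II. Perturbations of frustration-free spin models with gapped ground states}, arXiv:2010.15337.

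\bibitem[R]{R} D. Ruelle, \emph{Statistical mechanics of a one-dimensional lattice gas}, Commun. Math. Phys. 9 (1968), 267--278.

\bibitem[Y]{Y} D. A. Yarotsky, \emph{Ground states in relatively bounded quantum perturbations of classical lattice systems}, Commun. Math. Phys. 261 (2006), 799--819; arXiv:math-ph/0412040.

\end{thebibliography}
\end{document}
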